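# Exact bounds for a tunable non-Markovian collision model: an application to coherent transport on chains of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rijavec and Di Pietra introduced a collision model in which a Heisenberg chain undergoes partial swaps of angle $\eta$ with reservoir qubits that are depolarised with strength $\Omega$. Their simulations of one and three qubits indicate that a Markovian environment preserves information better at weak coupling and worse at strong coupling. We prove this inversion for chains of any length. For the lifetime of the polarisation, it occurs at $\tan^2\eta=2\Omega/(2-\Omega)$, up to an explicit window that does not grow with the chain. This result is non-perturbative. We also prove the weak-coupling advantage for the entropy of every pure initial state, and both sides of the inversion for the end-to-end coherence when hopping is slow. Finally, we prove their conjecture that $|000\rangle$ and $|111\rangle$ maximise the non-Markovianity of the three-qubit model at full swap, and we give the measure in closed form.

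## I. Introduction

Noise can help or obstruct the transport of an excitation through a quantum network [1], and the outcome depends on how much memory the environment has [2]. Collision models [3,4] are well suited to this question because they make the memory an explicit parameter.

Rijavec and Di Pietra [5] proposed such a model, in which each qubit of a chain collides repeatedly with its own partially depolarised reservoir qubit. They found numerically that erasing the reservoir slows information loss and improves coherent transport at weak coupling, with the opposite effect at strong coupling. They also conjectured which pair of three-qubit states maximises the Breuer–Laine–Piilo measure of non-Markovianity [6].

For a single qubit, much is understood. Bhoi and Shaji [7] solved a closely related model with one system qubit, one environment qubit and an excitation-exchange interaction. Protection by a strongly damped environment is a form of the Zeno effect [8] and has been observed experimentally [9]. These results do not cover an interacting chain, whose equations of motion do not close on a few observables.

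The conjecture concerns the best way to store one classical bit under depolarising noise. Bennett, Fuchs and Smolin [10] showed that entanglement helps for some two-qubit channels, and found numerically that it does not help for depolarising noise. The repetition code is known to give the optimal logarithmic scaling of the storage time [11]. A single layer of noise is closely related to the spin-alignment problem [12,13], for which a three-qubit version has been announced [14]. In the present model, entangling unitaries act between the layers, so a one-layer result is not enough.

In this paper, we treat the interacting model analytically. Theorem 1 proves the conjecture, through a bound that holds for arbitrary unitaries between the layers. Theorem 2 locates the inversion uniformly in the length of the chain and applies at the parameter values of Ref. [5]. Theorems 3 and 4 treat the entropy and the end-to-end coherence for any length, in limiting regimes.

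## II. The model

**The chain.** The system consists of $N$ qubits with Pauli operators $\sigma_n^a$ and Hamiltonian

$$H_{chain}=\frac12\sum_n J^n_{chain}\,\vec\sigma_n\cdot\vec\sigma_{n+1}.$$

Up to a constant, each term is $J^n_{chain}$ times a swap. The chain is open, or periodic with $N\ge3$.

**The environment.** The reservoir has $N$ qubits with Pauli operators $\tau^a_n$. Its Hamiltonian $H_{res}$ has the same form, with couplings $J^n_{res}$, and its initial state is maximally mixed. The $n$-th chain and reservoir qubits collide through the partial swap $P_n=\cos\eta\,\mathbb I+i\sin\eta\,\mathcal S_n$, with $0\le\eta\le\pi/2$.

We set $q=1-\Omega$. Depolarising each qubit of a register with strength $\Omega$ defines a channel $\Phi_q$, which multiplies a Pauli string of weight $w$ by $q^w$. The case $\Omega=1$ is Markovian.

**The protocol.** One iteration is the map $\Lambda=\mathcal W\mathcal D\mathcal R$, composed as follows.

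1. $\mathcal R$ applies all the partial swaps.
2. $\mathcal D$ applies $\Phi_q$ to the reservoir.
3. $\mathcal W=\mathcal W_C\mathcal W_R$ evolves the chain and the reservoir with their Hamiltonians for a time $\Delta t$.

Let $\rho_C(k)$ be the state of the chain after $k$ iterations. Define $\theta_C=\Delta t\max_n|J^n_{chain}|$, and $\theta_R$ likewise. Ref. [5] mainly uses $\theta_C=0.1$ and $\theta_R=0.01$, which we call the *reference values*.

We write $\operatorname{Tr}$ for the trace and $\operatorname{tr}$ for the normalised trace, with $\operatorname{tr}\mathbb I=1$. Operators carry the inner product $\langle A,B\rangle=\operatorname{tr}A^\dagger B$ and its norm $\|\cdot\|$.

**Non-Markovianity.** The measure $\mathcal N$ is the sum of all increases of the trace distance $D$ between two evolving chain states, maximised over the initial pair [6]. The conjecture of Ref. [5] concerns $N=3$ and $\eta=\pi/2$.

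**Theorem 1.** *Let $N=3$ and $\eta=\pi/2$. For all couplings and all $\Omega$, the pair $|000\rangle,|111\rangle$ is optimal, and over $K$ iterations*

$$\mathcal N=\frac12\sum_{j=1}^{\lfloor K/2\rfloor}\left(3q^j-q^{3j}\right).\tag{1}$$

*More generally, let $\mathcal E$ consist of $j$ applications of $\Phi_q$ to three qubits, interleaved with arbitrary unitaries. Then for all states $\rho_1,\rho_2$,*

$$D(\mathcal E\rho_1,\mathcal E\rho_2)\le\tfrac12\left(3q^j-q^{3j}\right).\tag{2}$$

For a three-qubit Hermitian operator $X$, let $X_w$ be its part of Pauli weight $w$. Time reversal acts as $\Theta X=\sum_w(-1)^wX_w$. It is conjugation by an antiunitary whose square is $-\mathbb I$. Hence it preserves spectra, and the eigenvalues of a $\Theta$-even operator have even multiplicity (Kramers degeneracy).

The proof uses two convex, unitarily invariant sets of traceless Hermitian operators:

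$$\mathcal A=\{X:\operatorname{tr}|X|\le1\},\qquad \mathcal B=\{X:\operatorname{tr}|X|\le\tfrac32,\ \|X\|^2\le3\}.$$

**Lemma.** *(i) $\Phi_q\mathcal A\subseteq q^3\mathcal A+(q-q^3)\mathcal B$. (ii) $\Phi_q\mathcal B\subseteq q\mathcal B$.*

*Proof of (i).* Take $X\in\mathcal A$, and let $X^{(n)}$ be the result of completely depolarising qubit $n$. This is a traceless operator on two qubits with $\operatorname{tr}|X^{(n)}|\le1$. As a $4\times4$ matrix, its positive and negative parts each have trace at most 2, so $\|X^{(n)}\|^2\le2$.

The operator $Y=\frac12\sum_nX^{(n)}=X_1+\frac12X_2$ therefore satisfies $\operatorname{tr}|Y|\le\frac32$ and

$$\|Y\|^2\le\|X_1\|^2+\tfrac12\|X_2\|^2=\tfrac12\sum_n\|X^{(n)}\|^2\le3.$$

Thus $Y\in\mathcal B$, and also $X_1=\frac12(Y-\Theta Y)\in\mathcal B$. Finally,

$$\Phi_qX=q^3X+2q^2(1-q)Y+q(1-q)^2X_1,$$

and the last two coefficients add up to $q-q^3$. ∎

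*Proof of (ii).* The case $q=0$ is trivial. For $q=e^{-\lambda}$, set

$$X(\lambda)=\Phi_qX/q=X_1+e^{-\lambda}X_2+e^{-2\lambda}X_3.$$

The norm $\|X(\lambda)\|$ does not increase. It remains to show that the Lipschitz function $t(\lambda)=\operatorname{tr}|X(\lambda)|$ has non-positive derivative wherever it is differentiable and exceeds $3/2$.

Fix such a point and write $X$ for $X(\lambda)$. Choose a Hermitian unitary $M$ with $MX=XM=|X|$. Since $\operatorname{tr}MX(\lambda')\le t(\lambda')$, with equality at $\lambda'=\lambda$, the derivative is $-\langle X,G\rangle$, where $G=M_2+2M_3$. We must show that

$$\langle X,G\rangle\ge0\qquad\text{if}\quad t>\tfrac32,\quad\|X\|^2\le3.\tag{3}$$

Define

$$\mu=\operatorname{tr}M,\quad \nu=1-\mu^2,\quad w_i=\|M_i\|^2/\nu,\quad s=w_2+w_3=1-w_1,\quad u=w_3,\quad \ell=s+u.$$

From $t=\langle X,M-\mu\rangle\le\sqrt{3\nu}$ we get $|\mu|<\frac12$, so $\mu\in\{0,\pm\frac14\}$. After single-qubit rotations, we may assume that

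$$h:=M_1=\sum_nm_n\sigma^z_n,\qquad m_1\ge m_2\ge m_3\ge0.$$

We first resolve $X$ and $G$ along $M-\mu$. The parallel parts contribute $t\ell$ to $\langle X,G\rangle$. The orthogonal part of $X$ has squared norm at most $3-t^2/\nu\le t^2(4/3-1/\nu)$. That of $G$ has squared norm $\nu(3\ell-2s-\ell^2)$. By the Cauchy–Schwarz inequality, Eq. (3) holds whenever

$$\ell^2\ge(4\nu/3-1)(3\ell-2s-\ell^2).\tag{4}$$

*Case 1: $|\mu|=\frac14$.* Here $M=\pm(2P-\mathbb I)$ for a projector $P$ of rank three. The three largest eigenvalues of $\pm h$ add up to $3m_1+m_2+m_3$, so

$$\|h\|^2=\pm\tfrac14\operatorname{Tr}Ph\le\tfrac14\sqrt{11}\,\|h\|.$$

Hence $w_1\le11/15$ and $s\ge4/15>9/40$. Eq. (4) reads $5\ell^2-3\ell+2s\ge0$, which holds because the discriminant is negative.

*Constraints for $\mu=0$.* Eq. (4) now reads $4\ell^2-3\ell+2s\ge0$. This holds if $w_1\le23/32$, by the discriminant. It also holds if $\ell\ge\frac12$, because $2s\ge\ell$.

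Write $M=O+E$, with $O=h+M_3$ odd and $E=M_2$ even under $\Theta$. Then $M^2=\mathbb I$ gives $\{O,E\}=0$ and $O^2+E^2=\mathbb I$. For $|e|<1$, $O$ therefore maps the $e$-eigenspace of $E$ bijectively onto the $(-e)$-eigenspace. The eigenvalues $\pm1$ also have equal multiplicities, since $\operatorname{tr}E=0$.

By Kramers degeneracy, all multiplicities of $E^2$ are then divisible by four. So $O$ has singular values $1\ge a\ge b\ge0$, each taken four times, and

$$w_2=1-\tfrac12(a^2+b^2),\qquad\|E\|_\infty^2=1-b^2\le2w_2.\tag{5}$$

For $y_1\ge y_2\ge y_3\ge0$, von Neumann's trace inequality applied to $O$ and $\sum_ny_n\sigma_n^z$ gives

$$\sum_ny_nm_n\le\tfrac12\left[a(y_1+y_2)+b\max(y_3,\,y_1-y_2)\right].\tag{6}$$

The choices $y=(1,1,0)$ and $y=(2,1,1)$ yield

$$m_1+m_2\le a,\qquad2m_1+m_2+m_3\le\tfrac12(3a+b).\tag{7}$$

*Case 2: $\mu=0$ and $m_1\le m_2+m_3$.* Eq. (6) with $y=m$ and the Cauchy–Schwarz inequality give $w_1\le(2a^2+b^2)/4$. Thus $\ell=2-2w_1-w_2\ge1-a^2/2\ge\frac12$, and Eq. (4) holds.

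*Case 3: $\mu=0$, $m_1>m_2+m_3$ and $w_1>23/32$.* By Eq. (7), $m_3\le m_2\le1-m_1$. Therefore

$$w_1\le m_1^2+m_2(m_2+m_3)\le m_1,\qquad w_1\le m_1^2+2(1-m_1)^2.$$

The first bound forces $m_1>2/3$. The second then forces $m_1>7/9$, because $57/81<23/32$. With $\epsilon=1-m_1<2/9$ and $x=m_3^2$, we obtain

$$s\ge2\epsilon-3\epsilon^2\ge6\epsilon^2\ge6x.$$

Put $p=2m_1m_2$ and $p'=2m_3(m_1-m_2)$, so that $0\le p'\le p$. We claim that

$$p\le s+x,\qquad p+p'\le s+u.\tag{8}$$

The first inequality is $(m_1+m_2)^2\le1$. For the second, consider the convex function $\varphi(A,B)=A^2+B^2+(A-B)^2$. At $(m_1+m_2,\,m_1+m_3)$ it satisfies $\partial_A\varphi\ge\partial_B\varphi\ge0$. Its tangent plane at this point, together with Eq. (7), gives

$$2w_1+p+p'=\varphi(m_1+m_2,\,m_1+m_3)\le\varphi\!\left(a,\tfrac{a+b}2\right)\le2-w_2.$$

This proves the claim. The same tangent argument for $A^2+B^2$ turns Eq. (8) into $p^2+p'^2\le(s+x)^2+(u-x)^2$. Writing $\operatorname{Var}A=\operatorname{tr}A^2-(\operatorname{tr}A)^2$, we find

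$$\operatorname{Var}(h^2)=p^2+p'^2+4xp\le s^2+u^2+6xs+6x^2\le\tfrac{13}6s^2+u^2.\tag{9}$$

Now $\langle X,G\rangle=\operatorname{tr}(|X|Q)$, where

$$Q=\tfrac12\{M,G\}=\mathbb I-h^2+M_3^2+\{E,M_3\},\qquad\operatorname{tr}Q=\ell.$$

The last term of $Q$ is odd and the others are even, so

$$\operatorname{Var}Q=\operatorname{Var}(h^2)+\operatorname{Var}(M_3^2)+2\operatorname{tr}\!\left[M_3^2(w_1-h^2)\right]+\|\{E,M_3\}\|^2.$$

Eq. (9) bounds the first term. The other three are bounded as follows.

- $M_3^2$ is positive semidefinite and Kramers degenerate, so $\operatorname{tr}M_3^4\le4u^2$. The second term is at most $3u^2$.
- We have $w_1-h^2\le w_1-(m_1-m_2-m_3)^2=p+p'$. By Eq. (8), the third term is at most $2u(s+u)$.
- By Eq. (5), the fourth term is at most $4\|E\|^2_\infty u\le8u(s-u)$.

Consequently

$$3\ell^2-\operatorname{Var}Q\ge\tfrac56s^2-4su+5u^2\ge0,$$

where the quadratic form is non-negative because $16<50/3$. Since $\operatorname{Var}|X|\le3-t^2\le t^2/3$, we conclude that

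$$\operatorname{tr}(|X|Q)\ge t\ell-\sqrt{\operatorname{Var}|X|\,\operatorname{Var}Q}\ge0.$$

This establishes Eq. (3) in all cases. ∎

*Proof of Theorem 1.* The operator $X=4(\rho_1-\rho_2)$ satisfies $\operatorname{tr}|X|=D(\rho_1,\rho_2)$, so it lies in $\mathcal A$. For $0\le z\le1$, the Lemma gives

$$\Phi_q\left[z^3\mathcal A+(z-z^3)\mathcal B\right]\subseteq(qz)^3\mathcal A+\left(qz-(qz)^3\right)\mathcal B.$$

Unitaries preserve both sets. By induction, $\mathcal EX\in z^3\mathcal A+(z-z^3)\mathcal B$ with $z=q^j$. Hence $\operatorname{tr}|\mathcal EX|\le z^3+\frac32(z-z^3)$, which is Eq. (2).

At $\eta=\pi/2$ the chain is maximally mixed after every odd iteration, while

$$\rho_C(2j)=(\mathcal W_C\mathcal W_R\Phi_q)^j\rho_C(0),\tag{10}$$

with all three maps acting on one register. The total increase of $D$ is thus the sum of its values at $k=2,4,\dots$, each of which obeys Eq. (2).

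Let $\omega_z=(\mathbb I+z\sigma^z)/2$. The states $\omega_{\pm z}^{\otimes3}$ commute with all swaps, so $|000\rangle$ and $|111\rangle$ evolve into $\omega_{\pm q^j}^{\otimes3}$. These attain Eq. (2) for every $j$. ∎

Eq. (1) also shows that $\mathcal N$ does not depend on the couplings, and that it decreases strictly with $\Omega$ for $K\ge2$.

**Information loss.** We now allow any $N$ and any $\eta$. Prepare a randomly chosen chain qubit in $|0\rangle$ and leave the others maximally mixed. Let $f(k)$ be the expectation value of $\sum_n\sigma_n^z$ after $k$ iterations. It measures how much of the initial Bloch vector is still on the chain. By isotropy, the same function describes the decay of an initial transverse coherence.

As is customary for transport efficiencies [1], we sum over time and define the *lifetime*

$$T(\Omega)=\sum_{k=0}^\infty f(k).$$

In the Markovian case, $f(k)=\cos^{2k}\eta$ and $T(1)=1+\cot^2\eta$.

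**Theorem 2.** *Let $0<\eta\le\pi/2$, $0<\Omega\le1$ and $\delta=2(\theta_C^2+\theta_R^2)$. For every $N$ and all couplings,*

$$0\le T(\Omega)-\frac1\Omega-\frac{\Omega}{2-\Omega}\cot^2\eta\le\frac{2(1-\Omega)\,\delta}{\Omega(2-\Omega)}\cot^2\eta.\tag{11}$$

*In particular, for $\Omega<1$,*

$$T(\Omega)<T(1)\ \text{ if }\ \tan^2\eta<\frac{2(\Omega-\delta)}{2-\Omega},\qquad T(\Omega)>T(1)\ \text{ if }\ \tan^2\eta>\frac{2\Omega}{2-\Omega}.\tag{12}$$

*Proof.* Let $\Pi$ be the orthogonal projection onto operators that act trivially on the reservoir. The maps $\mathcal R$ and $\mathcal W$ preserve the norm, and $\mathcal W$ commutes with $\Pi$. The self-adjoint map $\mathcal D$ is the identity on $\operatorname{ran}\Pi$ and has norm at most $q$ on $\ker\Pi$.

We first check convergence. Suppose that a traceless $X$ is an eigenoperator of $\Lambda$ with an eigenvalue of modulus one. Then $\mathcal D$ does not shorten $\mathcal RX$, so $\mathcal RX\in\operatorname{ran}\Pi$. It follows that $X\in\operatorname{ran}\Pi$ and $\|\Pi\mathcal R\Pi X\|=\|X\|$. This is impossible, because $\Pi\mathcal R\Pi$ acts on the chain as $\Phi_{\cos^2\eta}$. Hence $\Lambda^k$ decays exponentially on traceless operators.

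Consider the orthonormal operators

$$\mathbf s=\frac1{\sqrt N}\sum_n\sigma^z_n,\qquad\mathbf r=\frac1{\sqrt N}\sum_n\tau_n^z,\qquad\mathbf c=\frac1{\sqrt{2N}}\sum_n(\sigma^y_n\tau^x_n-\sigma_n^x\tau_n^y),$$

and set $\mathbf d=(\mathbf s-\mathbf r)/\sqrt2$. Then $f(k)=\langle\mathbf s,\Lambda^k\mathbf s\rangle$.

The swap $\mathcal S_n$ anticommutes with $\sigma_n^z-\tau_n^z$, and $i\mathcal S_n(\sigma_n^z-\tau_n^z)=\sigma^y_n\tau^x_n-\sigma_n^x\tau_n^y$. So $\mathcal R$ fixes $\mathbf s+\mathbf r$ and rotates the $(\mathbf d,\mathbf c)$ plane by $2\eta$. The map $\mathcal D$ multiplies $\mathbf r$ and $\mathbf c$ by $q$. The map $\mathcal W$ fixes $\mathbf s$ and $\mathbf r$, but spreads $\mathbf c$ over many-body operators.

Put $v=\sum_k\Lambda^k\mathbf s$ and $w=\mathcal Rv$, so that

$$v=\mathbf s+\mathcal W\mathcal Dw.\tag{13}$$

Denote components by subscripts. Eq. (13) gives $T=v_s=1+w_s$ and $v_r=qw_r$. Conservation of $\mathbf s+\mathbf r$ under $\mathcal R$ then gives $w_r=1/\Omega$. Therefore

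$$v_d-w_d=\sqrt2,\qquad v_d+w_d=\sqrt2\,(T-1/\Omega).$$

The rotation by $2\eta$ can be written as

$$v_c+w_c=(v_d-w_d)\cot\eta,\qquad v_d+w_d=(w_c-v_c)\cot\eta.$$

For $\eta=\pi/2$ this gives $T=1/\Omega$, as required. Otherwise $v_c+w_c=\sqrt2\cot\eta>0$, and

$$T=\frac1\Omega+\kappa\cot^2\eta,\qquad\kappa=\frac{w_c-v_c}{w_c+v_c}.\tag{14}$$

All many-body effects are contained in the number $\kappa$. To bound it, note that $v$ and $w$ have components of equal norm orthogonal to $\{\mathbf s,\mathbf r,\mathbf c\}$. By Eq. (13), the parts of these components in $\operatorname{ran}\Pi$ differ only by $\mathcal W$. Their parts in $\ker\Pi$ must then also have a common norm, which we call $\varrho$.

Let $v'$ and $y$ be the projections of $v$ and $\mathcal Dw$ onto the subspace of $\ker\Pi$ orthogonal to $\mathbf r$. Then

$$v'=\mathcal Wy,\qquad y=y_c\mathbf c+y_\perp,\qquad y_c=qw_c,\qquad\|y_\perp\|\le q\varrho.$$

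Put $\gamma=\langle\mathbf c,\mathcal W\mathbf c\rangle$. From $v_c=\langle\mathcal W^{-1}\mathbf c,y\rangle$ we obtain

$$(v_c-\gamma y_c)^2\le(1-\gamma^2)\|y_\perp\|^2.$$

From $\|v'\|=\|y\|$, that is, $v_c^2+\varrho^2=y_c^2+\|y_\perp\|^2$, we obtain

$$(y_c-\gamma v_c)^2-(v_c-\gamma y_c)^2=(1-\gamma^2)(\varrho^2-\|y_\perp\|^2).$$

Multiply the last equation by $q^2$. Its right-hand side is then at least $(1-q^2)(1-\gamma^2)\|y_\perp\|^2$, and hence at least $(1-q^2)(v_c-\gamma y_c)^2$. This gives an inequality of Schwarz–Pick type,

$$(v_c-\gamma y_c)^2\le q^2(y_c-\gamma v_c)^2.$$

Substituting $y_c=qw_c$ and $(w_c,v_c)\propto(1+\kappa,1-\kappa)$, and factorising the difference of squares, we find

$$\frac{1-q}{1+q}\le\frac{1-q^2}{1+2q\gamma+q^2}\le\kappa\le\frac{1-2q\gamma+q^2}{1-q^2}=\frac{1-q}{1+q}+\frac{2q(1-\gamma)}{1-q^2}.\tag{15}$$

It remains to show that $1-\gamma\le\delta$. Each bond at site $n$ contributes $2J^2$ to $\|[H_{chain},\sigma_n^a]\|^2$, where $J$ is its coupling. The reservoir factors in $\mathbf c$ are orthonormal, so $\Delta t^2\|[H_{chain},\mathbf c]\|^2\le4\theta_C^2$. The same argument applies to $H_{res}$. The two commutators are orthogonal, since they have different Pauli weights on the chain. Thus

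$$1-\gamma=\tfrac12\|\mathcal W\mathbf c-\mathbf c\|^2\le\tfrac12\Delta t^2\|[H_{chain}+H_{res},\mathbf c]\|^2\le\delta.$$

Eqs. (14) and (15) now give Eq. (11). Subtracting $T(1)$ gives Eq. (12). ∎

At the reference values, $\delta=0.0202$, and the following hold for chains of every length.

- For $\eta=0.4$, the Markovian environment gives a longer lifetime than any $\Omega\in[0.19,1)$.
- For $\eta\ge\arctan\sqrt2\approx0.955$, which includes $\eta=1.2$, it gives a shorter lifetime than any $\Omega\in(0,1)$. This holds for all couplings.
- For $\Omega=0.25$, the inversion lies between $\eta=0.47$ and $\eta=0.50$.

Eq. (12) also shows that, at fixed $\eta$, the Markovian advantage in $T$ disappears for small enough $\Omega$.

The lifetime is a signed, linear quantity. We next consider the von Neumann entropy, the measure of information loss used in Ref. [5]. Let $U=e^{-iH_{chain}\Delta t}$.

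**Theorem 3.** *Fix $N$, $k\ge2$ and a pure initial state $|\psi\rangle$. Suppose that $\Omega<1$ and*

$$\Omega(2-\Omega)>24(\theta_C+\theta_R)^2.\tag{16}$$

*For all sufficiently small $\eta>0$, replacing $\Omega$ by 1 strictly lowers the entropy of $\rho_C(k)$. It also strictly raises the fidelity $F$ of $\rho_C(k)$ with the noiselessly evolved state $U^k|\psi\rangle$.*

At the reference values, Eq. (16) holds for all $\Omega\ge0.16$, independently of $N$ and $\psi$.

*Proof.* We use the standard second-order expansion familiar from the Zeno effect [8]. Up to a phase, $P_n=\exp(i\eta\,\vec\sigma_n\cdot\vec\tau_n/2)$. Put $\sigma_n^a(j)=U^{1-j}\sigma_n^aU^{j-1}$ and $\mathcal C=\mathcal W_R\Phi_q$. The first-order term vanishes under the trace over the reservoir, and isotropy gives

$$U^{-k}\rho_C(k)U^k=\rho_C(0)-\frac{\eta^2}4\sum_{a,n,m}\ \sum_{1\le l\le j\le k}g_{nm}(j-l)\,\big[\sigma^a_n(j),[\sigma^a_m(l),\rho_C(0)]\big]+O(\eta^3).\tag{17}$$

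Here $g_{nm}(0)=\delta_{nm}/2$, and $g_{nm}(j)=\langle\tau_n^z,\mathcal C^j\tau^z_m\rangle$ for $j\ge1$.

In the tensor product of the reservoir operator space with the chain Hilbert space, define

$$Y_j=\sum_{n,a}\tau_n^a\otimes y_{na}(j),\qquad y_{na}(j)=(\mathbb I-|\psi\rangle\langle\psi|)\,\sigma^a_n(j)|\psi\rangle.$$

A Bloch vector has length at most one, so $2N\le\|Y_j\|^2\le3N$. Eq. (17) gives $1-F=\frac14\eta^2L(q)+O(\eta^3)$, where

$$L(q)=\sum_j\|Y_j\|^2+2\operatorname{Re}\sum_{l<j}\langle Y_j,\mathcal C^{j-l}Y_l\rangle.$$

The eigenvalues of $\rho_C(k)$ other than the largest add up to $\frac14\eta^2L(q)+O(\eta^3)$. The entropy is therefore $\frac14L(q)\,\eta^2\log\eta^{-2}+O(\eta^2)$. Both claims follow if $L(q)>L(0)$.

Set $\xi_0=0$, $\xi_j=Y_j+\mathcal C\xi_{j-1}$ and $Z_j=\mathcal W_R^{-1}Y_{j+1}-Y_j$. Since $\Phi_qY_j=qY_j$,

$$L(q)-L(0)=2\operatorname{Re}\sum_{j=1}^{k-1}\left(q\langle Y_j,\xi_j\rangle+\langle Z_j,\Phi_q\xi_j\rangle\right).$$

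The reservoir factors of $\xi_j$ are traceless, so $\|\Phi_q\xi_j\|\le q\|\xi_j\|$ and

$$2\operatorname{Re}\langle Y_j,\xi_j\rangle\ge\|Y_j\|^2+\|\xi_j\|^2-q^2\|\xi_{j-1}\|^2.$$

Summing over $j$ and completing the square gives

$$L(q)-L(0)\ge q\sum_{j=1}^{k-1}\left(\|Y_j\|^2-\frac{\|Z_j\|^2}{1-q^2}\right).\tag{18}$$

Now $\|\sigma^a_n(j+1)-\sigma^a_n(j)\|_\infty\le4\theta_C$, so $\|Y_{j+1}-Y_j\|^2\le48N\theta_C^2$. For the reservoir, and any $j$,

$$\|\mathcal W_R^{-1}Y_j-Y_j\|^2\le\Delta t^2\|[H_{res},Y_j]\|^2\le2\theta_R^2\sum_{n,a}\|y_{na}(j)-y_{n+1,a}(j)\|^2\le24N\theta_R^2.$$

Hence $\|Z_j\|^2\le48N(\theta_C+\theta_R)^2$. Under Eq. (16), every term in Eq. (18) is positive. ∎

## III. Application to coherent transport

Consider an open chain with $N\ge2$, $J^n_{chain}>0$ and $J^n_{res}\ge0$. Let $|e_n\rangle$ be the basis state with a single excitation at site $n$. Following Ref. [5], we start from $|e_1\rangle$ and study the end-to-end coherence

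$$\rho_C^{1,N}(k)=\langle e_1|\rho_C(k)|e_N\rangle.$$

**Theorem 4.** *Fix $N\ge2$, $K\ge2$, the couplings, and $0\le\Omega<\Omega'\le1$. There are $0<\eta_1<\eta_2<\pi/2$ with the following properties.*

*(a) For each $\eta\in(0,\eta_1)$ and all sufficiently small $\Delta t>0$, $\max_{k\le K}|\rho_C^{1,N}(k)|$ is strictly larger for $\Omega'$ than for $\Omega$.*

*(b) For each $\eta\in(\eta_2,\pi/2]$ and all sufficiently small $\Delta t>0$, it is strictly smaller for $\Omega'$ than for $\Omega$.*

*Proof.* Suppose that the chain and reservoir couplings across one bond both vanish. The state then stays invariant under $z$-rotations of all the qubits on one side of that bond, so $\rho_C^{1,N}=0$. Hence every term in the Taylor expansion in the couplings contains each bond at least once, and

$$\rho_C^{1,N}(k)=(i\Delta t)^{N-1}\Big(\prod_nJ^n_{chain}\Big)A_k(\eta,q)+O(\Delta t^N).$$

The coefficient $A_k$ collects the terms that use each bond exactly once. All quantities are jointly analytic in $\eta$ and $\Delta t$. It suffices to compare $\max_k|A_k|$ for the two values of $q$.

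*(a) Weak coupling.* We use Eq. (17), and first show that the reservoir couplings drop out of $A_k$ at order $\eta^2$. The first reservoir bond to act on $\tau_m^z$ produces an operator that is traceless on both sides of that bond. If the bond is not used again, this property persists, and the operator stays orthogonal to every $\tau_n^z$. We may therefore replace $g_{nm}(j)$ by $q^j\delta_{nm}$ for $j\ge1$.

Expand the ket and the bra into histories in the computational basis. Without noise, the ket remains $e_1$, while the bra reaches $e_N$ through $N-1$ hops. This gives $A_k(0,q)=k^{N-1}/(N-1)!$. The double commutators in Eq. (17) contribute as follows.

- For $a=z$, each of these histories is multiplied by $\Delta_n(j)\Delta_n(l)$. Here $\Delta_n$ is the value of $\sigma_n^z$ in the ket minus its value in the bra. The ket is constant, so $\Delta_n$ never changes sign and the factor is non-negative.
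- For $a=x,y$, terms with one Pauli operator on each side of $\rho_C(0)$ change the excitation number of the ket, so they vanish.
- In the remaining terms with $a=x,y$, the sum over $a$ inserts one raising and one lowering operator at the same site, both in the ket or both in the bra. These have non-negative matrix elements and transfer no net excitation. All $N-1$ hops must again occur in the bra, so these terms have the same phase as the noiseless one.

For every pair $l\le j$, the insertions in the ket give a strictly positive contribution. Thus

$$A_k(\eta,q)=\frac{k^{N-1}}{(N-1)!}-\eta^2\sum_{1\le l\le j\le k}b_{jl}\,q^{j-l}+O(\eta^3),$$

with coefficients $b_{jl}>0$ that do not depend on $q$. For $k\ge2$ the sum is strictly increasing in $q$. For small $\eta$ the maximum of $|A_k|$ lies at $k=K$, and (a) follows.

*(b) Strong coupling.* At $\eta=\pi/2$ we have $A_k=0$ for odd $k$. For $k=2j$ we use Eq. (10), which holds for any $N$. Before any bond acts, the state after $l$ noise layers is $\omega_{-z}\otimes\omega_z^{\otimes(N-1)}$, with $z=q^l$. A swap commutes with $\omega_z\otimes\omega_z$, so the bonds must act in the order $1,\dots,N-1$.

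Only the following components of the commutators contribute to $|e_1\rangle\langle e_N|$:

$$-i[\mathcal S,\ \omega_{-z}\otimes\omega_z]\ \longrightarrow\ iz\,|1\rangle\langle0|\otimes|0\rangle\langle1|,$$

$$-i[\mathcal S,\ |0\rangle\langle1|\otimes\omega_z]\ \longrightarrow\ \tfrac i2(z\,\mathbb I+\sigma^z)\otimes|0\rangle\langle1|.$$

Suppose that bond $n$ acts after $l_n$ layers, with $1\le l_1\le\dots\le l_{N-1}\le j$. Applying the remaining noise gives the weight

$$q^{2j-l_1}\prod_{n=2}^{N-1}\frac{q^{l_n}+q^{j-l_n}}2.$$

The coefficient $A_{2j}(\pi/2,q)$ is a positive combination of these weights, each of which increases strictly with $q$. Hence $\max_k|A_k(\pi/2,q)|$ increases strictly with $q$, and continuity in $\eta$ gives (b). ∎

The inversion reported in Ref. [5] for three qubits and $\Omega\ge0.25$ is therefore present for every length and every pair of values of $\Omega$, provided that hopping is slow enough.

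## IV. Conclusions

We have derived the dependence of information loss and coherent transport on environmental memory in the collision model of Ref. [5], for interacting chains of any length. The polarisation lifetime changes from favouring a Markovian environment to favouring a non-Markovian one at $\tan^2\eta=2\Omega/(2-\Omega)$. Interactions can lower this threshold by at most $2\delta/(2-\Omega)$, however long the chain is.

We have also proved the conjectured optimality of $|000\rangle$ and $|111\rangle$. The proof shows that no encoding and no unitary control can store a classical bit in three depolarising qubits better than the passive repetition code.

Theorems 1 and 2 involve no approximation. Theorems 3 and 4 are asymptotic, and the admissible ranges of $\eta$ (and of $\Delta t$ in Theorem 4) may depend on $N$ and on the number of iterations. They do not by themselves certify the entropy and coherence curves of Ref. [5] at $\eta=0.4$ and $\eta=1.2$. It remains open to obtain uniform versions of these two results, and to extend Theorem 1 to longer chains or partial swaps.

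## References

[1] P. Rebentrost, M. Mohseni, I. Kassal, S. Lloyd and A. Aspuru-Guzik, New J. Phys. **11**, 033003 (2009).

[2] S. V. Moreira *et al.*, *Enhancing quantum transport efficiency by tuning non-Markovian dephasing*, arXiv:1905.05784.

[3] F. Ciccarello, S. Lorenzo, V. Giovannetti and G. M. Palma, Phys. Rep. **954**, 1 (2022).

[4] S. Lorenzo, F. Ciccarello and G. M. Palma, Phys. Rev. A **96**, 032107 (2017).

[5] S. Rijavec and G. Di Pietra, *Tunable non-Markovian dynamics in a collision model: an application to coherent transport*, arXiv:2405.10685.

[6] H.-P. Breuer, E.-M. Laine and J. Piilo, Phys. Rev. Lett. **103**, 210401 (2009).

[7] G. Bhoi and A. Shaji, *Collision models for open quantum systems coupled to finite environments*, arXiv:2606.14163.

[8] A. G. Kofman and G. Kurizki, Nature **405**, 546 (2000).

[9] C. Gaikwad *et al.*, *Entanglement assisted probe of the non-Markovian to Markovian transition in open quantum system dynamics*, arXiv:2401.13735.

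[10] C. H. Bennett, C. A. Fuchs and J. A. Smolin, *Entanglement-enhanced classical communication on a noisy quantum channel*, arXiv:quant-ph/9611006.

[11] F. Pastawski, A. Kay, N. Schuch and I. Cirac, *How long can a quantum memory withstand depolarizing noise?*, arXiv:0904.4861.

[12] M. A. Alhejji and E. Knill, Commun. Math. Phys. **405**, 119 (2024).

[13] Z. Song and L. Chen, *A counterexample to the strong spin alignment conjecture*, arXiv:2603.25410.

[14] *Compatibility restores spin alignment for three qubits*, Zenodo preprint (2026), doi:10.5281/zenodo.22168801, as cited in arXiv:2612.42933.
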